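# A Drone Can Hear the Shape of Every Analytic Room

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hovering drone is itself a reflector, and sound bounces back and forth between its body and the nearest wall. We prove that this flutter echo encodes the entire room. The room may be bounded by any compact connected real-analytic surface; no convexity, symmetry or genericity is required of it. If a spherical drone emits one impulse and records the response on four channels, then the room can be reconstructed unless the center of the drone lies in a countable union of surfaces. A single point microphone suffices if the drone turns it toward the nearest wall. Sound is modeled by the wave equation, and the echoes need not be labeled by wall or by order.

## Introduction

Suppose that a drone hovers in an unknown room, emits one short sound, and listens. The walls may be curved, and most of the room may be out of sight. What comes back is a mixture of echoes of all orders, including waves that have glided along concave walls. We ask whether such a recording, made at one place on a few channels, determines the room. There is reason for doubt, since the data are functions of one variable and the unknown is a surface.

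The planar case is well studied. Dokmanić et al. [6] recover a convex polyhedral room from the echoes at generically placed microphones. Boutin and Kemper [2] proved that four non-coplanar microphones on a drone suffice. For every arrangement of planar walls and almost every placement of the drone, their algorithm finds the walls heard by all four microphones and no false ones, provided that first-order echoes can be recognized. Other work treats restricted motion [3], unknown emission times [4], rectangular rooms [15], and convex polygons heard by one microphone [5]. All of it rests on mirror images of the source, which a curved wall does not produce.

For curved walls, Ikehata's enclosure method extracts the distance and the curvatures at the nearest point from a few waves [12]. Whole Taylor series have been recovered in inverse spectral theory, from the iterates of a ray that bounces between two boundary points. Zelditch did this for analytic plane domains and obstacles with a mirror symmetry [16, 17]. Hezari and Zelditch did it in higher dimensions for domains with the symmetries of an ellipsoid [9]. These theorems also impose non-degeneracy conditions on the domain. For Schrödinger operators, symmetry can be traded for extra observables, as shown by Hériveaux and Paul [8], or for genericity of the potential [18].

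We let the body of the drone supply the bouncing ray. All non-degeneracy conditions then become conditions on the position of the drone, and we prove that they hold almost everywhere in *every* room. The resulting procedure is Algorithm 3.1, and there are two main results.

* Theorem 4.1 concerns a drone whose spherical hull is the loudspeaker and carries four microphones with cardioid sensitivity patterns. Every analytic room is reconstructed from almost every position, whatever the orientation.
* Theorem 5.1 concerns a drone with a point loudspeaker and one point microphone, held toward the nearest wall. Here a single impulse response determines the room.

To our knowledge these are the first results that recover an arbitrary analytic room in three dimensions from finitely many signals recorded at rest. As in [2], the guarantee is that the algorithm is correct with probability one. We do not exclude that a different room produces the same signals from one of its own exceptional positions. Corollary 4.2 excludes this for convex obstacles.

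The key step is Claim 1, which sorts the echoes. When the drone approaches the wall, the flutter ray shortens strictly faster than any other echo ray of the same length, so coincidences are exceptional. For decoding we borrow three ideas: the description of a resonator by Gaussian beams [13], the extraction of a Birkhoff normal form from the iterates of an orbit [7, 11], and the use of observables to recover the normalizing transformation [8]. The versions needed here are proved below.

## 1. Preliminaries

A *room* $\Omega$ is one of the two components of the complement of a compact connected real-analytic surface $\Sigma\subset\mathbb R^3$, the *wall*. Thus the exterior of an obstacle is allowed. The drone is a closed ball $D\subset\Omega$ with center $\mathbf x$ and known radius $r$. Its boundary is the *hull*, with outer unit normal $\mathbf n$. Put $d=\operatorname{dist}(D,\Sigma)$.

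The position $\mathbf x$ is *regular* if the distance from $\mathbf x$ attains its minimum on $\Sigma$ at just one point $\mathbf p$, and this minimum is non-degenerate. Regular positions form an open set, on which $(\mathbf p,d)$ are analytic coordinates. Let $\mathbf e$ be the unit vector from $\mathbf x$ toward $\mathbf p$, and let $\mathbf q=\mathbf x+r\mathbf e$. The line through these points is the *axis*.

Choose Cartesian coordinates $(y_1,y_2,s)$ with origin $\mathbf q$ and with $s$ along $\mathbf e$, so that near the axis the wall and the hull are
$$s=d+f(y),\qquad s=-g(y),\qquad f=\tfrac12(k_1y_1^2+k_2y_2^2)+f_3+f_4+\cdots,\qquad g=r-\sqrt{r^2-|y|^2}.$$
Subscripts on $f$ and $g$ denote homogeneous parts. Non-degeneracy means $k_i>-1/(r+d)$, or equivalently
$$G_i:=(1+d/r)(1+k_id)>1.$$
Define $\ell_i>0$ by $\cosh^2\ell_i=G_i$.

The sound field $u$ lives on $\mathbb R\times(\Omega\setminus D)$, vanishes for $t<0$, and satisfies the Neumann condition on $\Sigma$. We consider two devices.

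**Drone I.** The hull pulsates once: $(\partial_t^2-\Delta)u=0$, and $-\partial_{\mathbf n}u=\delta(t)$ on $\partial D$. A microphone with sensitivity pattern $\rho$ records
$$Y_\rho(t)=\int_{\partial D}\rho\,u\,dS .$$
The patterns are $1+\mathbf m_i\cdot\mathbf n$ for four non-coplanar points $\mathbf m_i\in\mathbb R^3$. So $Y_\rho$ is known for every affine function $\rho$ of $\mathbf n$. Physically, the drone records the mean pressure and the net force on its hull.

**Drone II.** The hull is rigid, so $\partial_{\mathbf n}u=0$ on $\partial D$. A point loudspeaker and a point microphone sit at $\mathbf m=\mathbf q+b\mathbf e$, where $0<b<d/2$. Thus $(\partial_t^2-\Delta)u=\delta(t)\delta_{\mathbf m}$, and the signal is $Y(t)=u(t,\mathbf m)$ for $t>0$.

By a *ray* we mean the projection of a generalized bicharacteristic of Melrose and Sjöstrand. We use two facts from [14]; for the second see also [10, §24.3].

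* **(R1)** If an extendible distribution satisfies the wave equation and the Neumann condition up to smooth errors, then its wave front set, up to the boundary, is a union of maximal generalized bicharacteristics.
* **(R2)** Suppose no line has contact of infinite order with the boundary. Then a ray is determined by a point and a direction, and a ray of finite length consists of finitely many segments and geodesic arcs of the boundary. At each junction the jump of the velocity is normal to the boundary. There are no geodesic arcs on a convex obstacle.

The hypothesis of (R2) holds because a compact analytic surface contains no line.

For Drone I, an *echo ray* is a ray that leaves the hull perpendicularly and ends on it perpendicularly. For Drone II, it is a ray from $\mathbf m$ to $\mathbf m$. In both cases it may hit the hull on the way. The $n$th *flutter ray* runs along the axis from $\mathbf q$ to $\mathbf p$ and back $n$ times. For Drone II it is preceded and followed by the segment between $\mathbf m$ and $\mathbf q$. Its length is
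$$t_n=2nd\quad\text{(Drone I)},\qquad t_n=2nd+2b\quad\text{(Drone II)}.$$
A regular position is *clean* if, for every $n\ge1$, no other echo ray has length $t_n$.

Put $\theta_0=\delta$ and $\theta_j(t)=t_+^{j-1}/(j-1)!$ for $j\geq1$. A signal has *symbol* $\sum_jc_jh^j$ at $t_n$ if, near $t_n$, it differs from long partial sums of $\sum_jc_j\theta_j(t-t_n)$ by arbitrarily smooth functions. The symbol is a formal series which lists the jumps of the derivatives. We always write $h=\epsilon^2$.

Let $\mathcal W$ be the algebra of differential operators in $z\in\mathbb R^2$ with real polynomial coefficients. The degree of an operator counts both $z_i$ and $\partial_i$, so $\deg[W,W']\le\deg W+\deg W'-2$. A star denotes the transpose for $\langle v,w\rangle=\int vw\,dz$. We call an element of $\mathcal W[[\epsilon]]$ *mild* if it equals $1+\epsilon^2W+O(\epsilon^3)$ with $\deg W\le4$. Set
$$H_i=\tfrac12(z_i^2-\partial_i^2),\qquad \Theta=e^{-\ell_1H_1-\ell_2H_2}.$$
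The operator $\Theta$ maps tempered distributions to Schwartz functions. Finally, define $a_i,\lambda_i>0$, $\gamma_i$ and $\eta$ by
$$a_i^2=\frac{d\coth\ell_i}{1+d/r},\qquad \lambda_i^2=\frac{2d(1+d/r)}{\sinh2\ell_i},\qquad \gamma_i=\Gamma\coth\ell_i,\qquad \eta=e^{-(\gamma_1z_1^2+\gamma_2z_2^2)/2}.$$
Here $\Gamma=0$ for Drone I, and $\Gamma=\frac{1/r+1/b}{1/r+1/d}>1$ for Drone II. In both cases $\gamma_i\neq1$. We abbreviate $\lambda z=(\lambda_1z_1,\lambda_2z_2)$.

**Proposition 1.1.** *For each drone there are a constant $c>0$ and a mild operator $J$, depending only on $r,d,b,k_1,k_2$, and an operator $X=X^*\in1+\epsilon\mathcal W[[\epsilon]]$, depending only on $r$, $d$ and the formal Taylor series of $f$, with the following properties.*

*(a) In a clean position, the symbol of the signal at $t_n$ is*
$$ch^2\big\langle J\rho_\epsilon,(\Theta X\Theta)^nJ1\big\rangle\quad\text{(Drone I)},\qquad c\big\langle J\eta,(\Theta X\Theta)^nJ\eta\big\rangle\quad\text{(Drone II)}.\tag{1.1}$$
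*Here $\rho_\epsilon$ is the Taylor series of $\rho$ at $\mathbf q$ in the coordinates $y$, evaluated at $y_i=\epsilon a_iz_i$.*

*(b) We have $X=\exp(-2\epsilon f_3(\lambda z)+\epsilon^2W_2)+O(\epsilon^3)$ with $\deg W_2\le4$. If another series $f'$ agrees with $f$ below degree $k\ge3$, then its operator $X'$ satisfies*
$$X'-X=-2\epsilon^{k-2}(f'_k-f_k)(\lambda z)+O(\epsilon^{k-1}).$$

*(c) The operator $J$ commutes with the reflections $z_i\mapsto-z_i$. Reflecting $f$ in $y_i$ conjugates $X$ by the reflection in $z_i$.*

We first look at the leading coefficients.

**Example 1.2.** Mehler's formula gives
$$\langle\eta,\Theta^{2n}\eta\rangle=4\pi\prod_{i=1}^2\Big((1+\gamma_i)^2e^{2n\ell_i}-(1-\gamma_i)^2e^{-2n\ell_i}\Big)^{-1/2}.$$
The inverse square of this sequence is an exponential sum in $n$ whose exponents are exactly $\pm2(\ell_1+\ell_2)$ and $\pm2(\ell_1-\ell_2)$. So the leading coefficients of (1.1) determine the set $\{\ell_1,\ell_2\}$, and hence $\{k_1,k_2\}$ once $d$ is known. For Drone I, the ratio of the coefficients of $h^2$ for $Y_\rho$ and $Y_1$ is $\rho(\mathbf q)$. This determines $\mathbf e$.

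*Proof of Proposition 1.1.* Mild operators form a group that is closed under transposes and square roots. A mild operator stays mild when it is moved past a Gaussian factor, a heat operator or a dilation, because this substitutes linear combinations of the $z_i,\partial_i$ for the generators.

*Step 1: geometrical optics.* The phase of a wave running along the axis has a transverse quadratic part $\frac12\sum\beta_iy_i^2$. Travel over a distance $s$ replaces $\beta_i$ by $\beta_i/(1+s\beta_i)$. Reflection adds $2k_i$ at the wall and $2/r$ at the hull.

A wave that leaves the hull with $\beta_i\ge1/r$ therefore leaves the wall with $\beta_i>-1/(r+d)$. It returns with $\beta_i>-1/r$ and leaves the hull again with $\beta_i>1/r$. In particular it never focuses.

For Drone I let $v_0$ be the emitted spherical wave, which has $\beta_i=1/r$. For Drone II let $v_{-1}$ be the emitted wave and $v_0$ its reflection in the hull, which has $\beta_i=1/b+2/r$. The eikonal and transport equations yield the successive reflections
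$$v_j\sim\sum_lv_{j,l}\,\theta_l(t-\varphi_j),\qquad j\le2n,$$
near the segment $[\mathbf q,\mathbf p]$. In terms of the formal series $\hat v_j=e^{-\varphi_j/h}\sum_lh^lv_{j,l}$, these equations say that $h^2\Delta\hat v_j=\hat v_j$. On the reflecting surface, $\varphi_j=\varphi_{j+1}$ and $\hat v_j+\hat v_{j+1}$ satisfies the Neumann condition.

By (R1), $u-\sum v_j$ is microlocally smooth along the flutter ray. Integration over the hull retains only singularities with zero tangential frequency, that is, rays arriving perpendicularly. Restriction to $\mathbf m$ retains only rays through $\mathbf m$. Tracing these back by (R1), we see that only echo rays of length $t$ contribute to the singularity of the signal at time $t$.

In a clean position the symbol at $t_n$ is therefore $e^{t_n/h}$ times
$$\int_{\partial D}\rho\,(\hat v_{2n-1}+\hat v_{2n})\,dS\quad\text{(Drone I)},\qquad \hat v_{2n}(\mathbf m)\quad\text{(Drone II)}.\tag{1.2}$$
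The integral stands for its Laplace expansion at $\mathbf q$, where the phase has a non-degenerate minimum. It agrees with the symbol by the Morse lemma, and it is computed by substituting $y=\epsilon z$ and expanding in $\epsilon$.

*Step 2: propagation.* Make the same substitution in $\hat v_j$, and let $s$ now denote the axial distance traveled since the last reflection. Then
$$\hat v_j=e^{-(\mathrm{const}+s)/h}\,w(z,s).$$
The *amplitude* $w$ is $\exp(-\frac12\sum\beta_iz_i^2)$ times a series in $\epsilon$ whose coefficients are polynomials in $z$.

From here on $\Delta$ and $\nabla$ refer to $z$. With $B=(1-h\Delta)^{1/2}$, the Helmholtz equation becomes
$$(1-h\partial_s+B)(1-h\partial_s-B)w=0.$$
The first factor is invertible on formal series. So $\partial_sw=Lw$, where
$$L=(1-B)/h=\tfrac12\Delta+\tfrac h8\Delta^2+\cdots.$$
One passage between hull and wall thus acts by $P=e^{dL}$, which is $e^{d\Delta/2}$ times a mild operator. The heat integrals converge because every passage starts with $\beta_i>-1/d$.

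*Step 3: reflection.* Let $\phi$ be $f$ or $g$. Let $h\sigma$ be the axial distance from the tangent plane of that surface, measured in the direction of the incoming wave. The surface is then
$$\sigma=F(z):=\phi(\epsilon z)/h=\phi_2+\epsilon\phi_3+\cdots.$$
If $w$ and $w'$ are the incoming and outgoing amplitudes on the tangent plane, then by Step 2 the total field is $V=e^{-\sigma B}w+e^{\sigma B}w'$.

Its normal derivative is $(h\mu)^{-1}\mathcal NV$, where $\mu=(1+h|\nabla F|^2)^{1/2}$ and
$$\mathcal NV=(\partial_\sigma V-h\nabla F\cdot\nabla V)\big|_{\sigma=F}=e^{F}\Lambda_+w'-e^{-F}\Lambda_-w .$$
Here
$$\Lambda_\pm=T_\pm B\mp h\nabla F\cdot T_\pm\nabla,\qquad T_\pm=\sum_{j\geq0}\frac{(\pm F)^j}{j!}(B-1)^j .$$
The $\Lambda_\pm$ are mild, and changing $\phi$ in degrees $\geq k$ changes them by $O(\epsilon^k)$. The Neumann condition says $w'=R_\phi w$, with $R_\phi=\Lambda_+^{-1}e^{-2F}\Lambda_-$.

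Such fields $V$ make sense for arbitrary smooth amplitudes, and they solve $\partial_\sigma^2V+h\Delta V=V$. For two of them, the vector field
$$\big(h(V\nabla\tilde V-\tilde V\nabla V),\ V\partial_\sigma\tilde V-\tilde V\partial_\sigma V\big)$$
is divergence-free at each order in $\epsilon$. If $w,w'$ have compact support, its fluxes through $\sigma=F$ and $\sigma=0$ agree:
$$\int\big(V\mathcal N\tilde V-\tilde V\mathcal NV\big)\big|_{\sigma=F}\,dz=2\langle w,B\tilde w'\rangle-2\langle w',B\tilde w\rangle.\tag{1.3}$$
Applying this to two Neumann fields shows that $BR_\phi$ is symmetric. Hence
$$B^{1/2}R_\phi B^{-1/2}=e^{-\phi_2}X_\phi e^{-\phi_2},$$
where $X_\phi$ is symmetric and equals $e^{-2(F-\phi_2)}$ with a mild factor on either side. Since $g_3=0$, the operator $X_g$ is mild. Put $C=X_g^{1/2}$.

*Step 4: emission and reception.* For Drone I take $\phi=g$ and set $w_\rho=\Lambda_+^{-1}e^{-F}\mu\,\rho(\epsilon z)$. The emitted wave satisfies $-\partial_{\mathbf n}\hat v_0=1$, so its amplitude is $hw_1$. Apply (1.3) with $\mathcal NV=0$, $\tilde w=0$ and $\tilde w'=w_\rho$ to get
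$$\int V|_{\sigma=F}\,\rho\,\mu\,dz=2\langle w,Bw_\rho\rangle.$$
Both integrands carry the factor $e^{-g_2}$. By cutting off, the identity therefore extends to the actual incoming amplitudes, which have $\beta_i>-1/r$. As $dS=h\mu\,dz$, the symbol is
$$2h^2\big\langle Bw_\rho,\ PR_fP\,(R_gPR_fP)^{n-1}w_1\big\rangle .$$

For Drone II, the Fourier transform in $y$ of $\hat v_{-1}$ on the tangent plane of the hull is $e^{-b\kappa}/2\kappa$. Here $\kappa=(h^{-2}+|\zeta|^2)^{1/2}$ and $\zeta$ is dual to $y$. So the amplitude of this wave is $w_*=\frac12B^{-1}e^{bL}\delta$. An amplitude $w$ leaving the hull takes the value $(e^{bL}w)(0)=2\langle Bw_*,w\rangle$ at $\mathbf m$. The symbol is therefore
$$2\big\langle Bw_*,\ R_g(PR_fPR_g)^nw_*\big\rangle .$$

*Step 5: assembling.* Put
$$M=Ce^{-g_2}Pe^{-f_2}X_fe^{-f_2}Pe^{-g_2}C.$$
The two symbols are $2h^2\langle\psi_\rho,M^n\psi_1\rangle$ and $2\langle\psi,M^n\psi\rangle$, where
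$$\psi_\rho=C^{-1}e^{g_2}B^{1/2}w_\rho,\qquad \psi=Ce^{-g_2}B^{1/2}w_* .$$
Up to positive constants, these are mild operators applied to $\rho(\epsilon z)$ and to $e^{-(1/r+1/b)|z|^2/2}$.

Moving the mild factors of $M$ to the middle gives $M=E^*\tilde XE$. Here $E=e^{-f_2}e^{d\Delta/2}e^{-g_2}$, and $\tilde X=K^*X_fK$ with $K$ mild and independent of $f_3,f_4,\dots$. In each coordinate, the kernel of $E$ is
$$(2\pi d)^{-1/2}\exp\Big(-\frac{(1+k_id)x^2-2xz+(1+d/r)z^2}{2d}\Big).$$
The unitary dilations $x\mapsto\lambda_ix$ and $z\mapsto a_iz$ turn it into
$$(2\pi\sinh\ell_i)^{-1/2}\exp\Big(-\frac{(x^2+z^2)\cosh\ell_i-2xz}{2\sinh\ell_i}\Big),$$
which is Mehler's kernel of $e^{-\ell_iH_i}$. Let $X$ be $\tilde X$ after this dilation. This proves (a). Part (b) follows from the description of $X_f$ in Step 3. Part (c) holds because every step is compatible with the reflections. ∎

## 2. Remarks about Formula (1.1)

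We now work out what the sequence (1.1) reveals about $X$. Writing operators in terms of the ladder operators $z_i\mp\partial_i$ gives a decomposition
$$W=\sum_{m\in\mathbb Z^2}W_{[m]},\qquad [H_i,W_{[m]}]=m_iW_{[m]},\qquad \deg W_{[m]}\le\deg W .$$
We have $W_{[0]}\in\mathbb R[H_1,H_2]$ and $(W_{[m]})^*=(W^*)_{[-m]}$. Also $\Theta W=\vartheta(W)\Theta$, where $\vartheta$ is the automorphism that multiplies $W_{[m]}$ by $e^{-\ell\cdot m}$. In this section we assume $\ell_1/\ell_2\notin\mathbb Q$ and set
$$\mathcal Z(W)=\sum_{m\neq0}\frac{W_{[m]}}{2\sinh(\ell\cdot m)} .$$

A function has *parity* $\chi\in\{00,10,01,11\}$ if it transforms like $z^\chi$ under the two reflections. We write $\Psi^\chi$ for the part of $\Psi$ with parity $\chi$.

Since $\gamma_i^2\ne1$, applying $H_i$ to $z^\alpha\eta$ gives a nonzero multiple of $z_i^2z^\alpha\eta$ plus terms of lower degree. So for $\Psi\in\mathbb R[z][[\epsilon]]\,\eta$ there is a unique element $\widehat\Psi^\chi$ of the integral domain $\mathbb R[H_1,H_2][[\epsilon]]$ with
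$$\Psi^\chi=\widehat\Psi^\chi\,(z^\chi\eta).$$

**Proposition 2.1.** *To each symmetric $X\in1+\epsilon\mathcal W[[\epsilon]]$ one can assign $U=e^{\epsilon Z_1}e^{\epsilon^2Z_2}\cdots$, with $Z_j=-Z_j^*\in\mathcal W$, and $N\in1+\epsilon\,\mathbb R[H_1,H_2][[\epsilon]]$ such that the following hold.*

*(a) $U^*(\Theta X\Theta)U=\Theta N\Theta$. The assignment is compatible with the reflections.*

*(b) If $X'-X=\epsilon^jW+O(\epsilon^{j+1})$, then*
$$N'-N=\epsilon^jW_{[0]}+O(\epsilon^{j+1}),\qquad U'^*-U^*=-\epsilon^j\mathcal Z(W)+O(\epsilon^{j+1}).$$

*(c) For $\Phi,\Psi\in\mathbb R[z][[\epsilon]]\,\eta$, the sequence $\langle\Phi,(\Theta N\Theta)^n\Psi\rangle$, $n\ge1$, determines $\widehat\Phi^\chi\widehat\Psi^\chi$ and $N\widehat\Phi^\chi\widehat\Psi^\chi$ for every $\chi$.*

*Proof.* Conjugating $\Theta X\Theta$ by $e^{\epsilon^jZ}$ replaces $X$ by
$$e^{-\epsilon^j\vartheta^{-1}(Z)}\,X\,e^{\epsilon^j\vartheta(Z)}=X-\epsilon^j\sum_m2\sinh(\ell\cdot m)Z_{[m]}+O(\epsilon^{j+1}).\tag{2.1}$$
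For $j=1,2,\dots$ let $Z_j$ be $\mathcal Z$ applied to the current coefficient of $\epsilon^j$. This $Z_j$ is antisymmetric, so the new $X$ is again symmetric. It removes all components with $m\ne0$ from that coefficient. This proves (a). In (b), the first $j-1$ steps use the same $Z_i$ for $X$ and $X'$, and the $j$th step gives the assertion.

For (c), let $e_\alpha$, $\alpha\in\mathbb N_0^2$, be the normalized Hermite functions, so that $H_ie_\alpha=(\alpha_i+\frac12)e_\alpha$. With $\chi\equiv\alpha\bmod2$, the sequence equals
$$\sum_\alpha e^{-n\ell\cdot(2\alpha+(1,1))}\,\big(N^n\widehat\Phi^\chi\widehat\Psi^\chi\big)\big(\alpha_1+\tfrac12,\alpha_2+\tfrac12\big)\,\langle z^\chi\eta,e_\alpha\rangle^2 .$$
The last factor is nonzero. Otherwise $e_\alpha$ would be orthogonal to $p\eta$ for every polynomial $p$, which fails for the Hermite polynomial with index $\alpha$.

At order $\epsilon^j$, each exponential is multiplied by a polynomial in $n$ of degree at most $j$, whose coefficients grow at most polynomially in $\alpha$. The decay rates are distinct and tend to infinity. Letting $n\to\infty$ therefore determines these polynomials one after another. Their values at $n=0$ and $n=1$ give the two products at all points $\alpha+(\frac12,\frac12)$ with $\alpha\equiv\chi$. These points are Zariski dense. ∎

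The next lemma shows that the first-order changes in (b) do not vanish. Define
$$\tau_i=\sum_{j=1}^2\frac{\partial_i\partial_j^2f(0)}{(2G_j-1)^2-G_i}\qquad(i=1,2).\tag{2.2}$$
The denominators equal $\sinh(2\ell_j+\ell_i)\sinh(2\ell_j-\ell_i)$ and so are nonzero.

**Lemma 2.2.** *Assume that $G_1,G_2$ are algebraically independent over $\mathbb Q$. For Drone II assume this of $G_1,G_2,\Gamma$. Then $\ell_1/\ell_2\notin\mathbb Q$. Let $W\neq0$ be multiplication by a homogeneous polynomial of degree at least $3$.*

*(a) If $W$ has parity $00$, then $W_{[0]}\ne0$.*

*(b) If $z_i$ divides $W$, then $\mathcal Z(W)z_i\ne0$.*

*(c) For Drone II and $|\alpha|\ge3$, we have $\mathcal Z(z^\alpha)\eta=(\kappa_\alpha z^\alpha+\text{terms of lower degree})\,\eta$ with $\kappa_\alpha\neq0$.*

*(d) $\mathcal Z\big(f_3(\lambda z)\big)1=c_1\tau_1z_1+c_2\tau_2z_2$ with $c_1c_2\ne0$.*

*Proof.* The hypothesis remains true with $e^{\ell_i}$ in place of $G_i$, and so $\ell_1/\ell_2$ is irrational. Part (a) holds because $(z^{2\beta})_{[0]}$ is a positive multiple of $H_1^{\beta_1}H_2^{\beta_2}$ plus terms of lower degree.

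For the other parts put $C_i=\cosh\xi_i$, $S_i=\sinh\xi_i$ and $A_i=C_iz_i-S_i\partial_i$. From $[H_i,z_i]=-\partial_i$ and $[H_i,\partial_i]=-z_i$ we get
$$\sum_me^{m\cdot\xi}(z^\alpha)_{[m]}=A_1^{\alpha_1}A_2^{\alpha_2}.$$
Hence $\mathcal Z(z^\alpha)=\mathcal L(A_1^{\alpha_1}A_2^{\alpha_2})$. Here $\mathcal L$ is the linear functional in $\xi$ that sends $1$ to $0$, and $e^{m\cdot\xi}$ to $1/(2\sinh(\ell\cdot m))$ for $m\neq0$. It annihilates even functions. In one variable, induction gives
$$A^a1=C^az^a-\tbinom a2C^{a-1}Sz^{a-2}+\cdots,\qquad A^az=C^az^{a+1}-\tbinom{a+1}2C^{a-1}Sz^{a-1}+\cdots,$$
$$A^a\eta=\big((C+\gamma S)^az^a+\cdots\big)\eta .$$

In (b), say $i=2$, and let $z^\alpha$ be the monomial of $W$ with the largest $\alpha_1$. No other monomial contributes to the coefficient of $z_1^{\alpha_1}z_2^{\alpha_2-1}$ in $\mathcal Z(W)z_2$. So (b) and (c) both reduce to $\mathcal L(\varphi)\neq0$, for
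$$\varphi=C_1^{\alpha_1}C_2^{\alpha_2-1}S_2\qquad\text{and}\qquad \varphi=\prod_i(C_i+\Gamma\coth\ell_i\,S_i)^{\alpha_i},$$
respectively. Now $\mathcal L(\varphi)$ is a rational function of $e^{\ell_1},e^{\ell_2},\Gamma$ with rational coefficients. By algebraic independence it suffices to show that this function has a pole.

Write $\varphi=\sum\varphi_me^{m\cdot\xi}$, where $|m_i|\le\alpha_i$. Choose $\omega_1,\omega_2\in(0,\pi/2)$ with irrational ratio and $\omega\cdot\alpha=\pi$, which is possible since $|\alpha|\ge3$. For $m\neq0,\pm\alpha$ we have $0<|\omega\cdot m|<\pi$. So at $\ell=\sqrt{-1}\,\omega$, only the terms $m=\pm\alpha$ can be singular. Their sum is
$$\frac{\varphi_\alpha-\varphi_{-\alpha}}{2\sinh(\ell\cdot\alpha)}.$$
In the first case the numerator is $2^{1-|\alpha|}$. In the second it is a polynomial in $\Gamma$ whose linear coefficient, at this point, is a nonzero multiple of $\sum\alpha_i\cot\omega_i>0$. This proves (b) and (c).

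For (d), the cubic terms have even coefficients and drop out. The coefficient of $z_i$ is
$$-\frac{\lambda_i}2\sum_j\partial_i\partial_j^2f(0)\,\lambda_j^2\,\mathcal L(C_iC_jS_j).$$
Since $4C_iC_jS_j=\sinh(2\xi_j+\xi_i)+\sinh(2\xi_j-\xi_i)$, we have
$$\mathcal L(C_iC_jS_j)=\frac{\sinh2\ell_j\,\cosh\ell_i}{4\big((2G_j-1)^2-G_i\big)} .$$
As $\lambda_j^2\sinh2\ell_j$ does not depend on $j$, part (d) follows. ∎

## 3. The room detection algorithm

The first echo from the wall gives $d$. For Drone I no echo ray is shorter than $2d$, and in a clean position $Y_1$ is singular at $2d$ by Example 1.2. For Drone II, the only echo rays of length at most $2d-2b$ are the direct reflections at $\mathbf q$ and at $\mathbf p$. The second has length $2d-2b>2b$ and does not focus on its way back to $\mathbf m$. By the construction in Step 1 above, it produces a nonzero multiple of $\delta$.

Once $d$ is known, so are all the times $t_n$, and the rest of the recording can be ignored. A *candidate* is a choice of coordinate axes and of a formal series $f'=\frac12(k_1'y_1^2+k_2'y_2^2)+\cdots$, with $k_i'>-1/(r+d)$, for which (1.1) reproduces all the measured symbols.

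> **Algorithm 3.1** (Detect the room from the flutter echo).
>
> **Input:** the signals, the radius $r$, and for Drone II the length $b$.
>
> 1. Read off $d$ from the first echo of the wall.
> 2. Read off the symbols at $t_1,t_2,\dots$.
> 3. Use Example 1.2 to find $k_1,k_2$, and for Drone I also $\mathbf e$.
> 4. If $k_1=k_2$, **output** the sphere with this curvature that meets the axis perpendicularly at $\mathbf p$, and stop.
> 5. Otherwise find a candidate $f'$.
> 6. **Output** the compact connected analytic surface that contains the germ $s=d+f'(y)$.

Step 6 is unambiguous, since two compact connected analytic surfaces that share an open piece coincide by the identity theorem. The room is the side containing the drone. The proofs below show that, after the separation in Proposition 2.1(c) and a choice of signs, step 5 amounts to one injective linear system in each degree.

A position is *good* if the algorithm runs through and outputs $\Sigma$, whichever candidate is chosen. For Drone II we allow the output to differ from $\Sigma$ by an isometry fixing the axis pointwise. This is unavoidable, since such an isometry does not change the signal.

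**Example 3.2.** Not every regular position is clean. In a spherical room, place the drone so that its gaps to the wall along the axis are $d$ and $2d$. The first echo from the far side then arrives at time $4d$, together with the second flutter echo. Infinitely many such coincidences have to be avoided, and they may involve gliding rays or whole families of rays. Since the room is given, they can only be avoided by moving the drone.

## 4. A drone with four microphones

Call a subset of an analytic manifold *thin* if it lies in a countable union of analytic submanifolds of positive codimension. Thin sets have measure zero.

A set defined locally by analytic equations is a countable union of analytic submanifolds [1]. Hence the zero set of a nonzero analytic function on a connected manifold is thin. The set of critical values of an analytic map is also thin, as one sees by splitting the critical set into submanifolds on which the map has constant rank.

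**Theorem 4.1.** *Let $\Omega$ be any room with a compact connected real-analytic wall, and let $r>0$. Among the positions $\mathbf x$ at which Drone I fits into the room, those that are not good form a thin set. In particular, if the position is drawn from any probability density, then with probability one Algorithm 3.1 reconstructs the whole room from the response to one impulse.*

For convex obstacles we get uniqueness with no condition on the competitor's position.

**Corollary 4.2.** *Let $\Omega$ be the exterior of a convex body with analytic boundary, other than a ball. For all positions outside a thin set, no other convex body with analytic boundary, however placed, produces the same four signals.*

The proof has three parts.

1. We show that almost all positions are clean, by comparing how fast the echo rays shorten when the drone moves.
2. We show that almost all positions satisfy the hypothesis of Lemma 2.2 and have $(\tau_1,\tau_2)\neq0$, unless the wall is a sphere.
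3. At such positions we compare a candidate with the true wall in the lowest degree where they differ.

*Proof of Theorem 4.1 and Corollary 4.2.*

**Claim 1.** *The positions that are not regular and clean form a thin set.*

If $\mathbf x$ has a degenerate nearest point, then it is a critical value of the normal exponential map of $\Sigma$. If it has two non-degenerate nearest points, then two local analytic branches of the distance agree at $\mathbf x$, and their gradients differ. Countably many branches suffice. So the irregular positions form a thin set.

Fix $n$. By (R2), every echo ray has one of countably many *types*. A type records which pieces are segments and which are geodesic arcs, and which junctions lie on $\Sigma$ and which on the hull.

Fix a type. Take as variables the regular position $\mathbf x$ and the initial point, initial direction and length of each piece. Require that

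* the pieces fit together on the prescribed surfaces, with normal jumps of velocity;
* both ends lie on the hull and are perpendicular to it;
* the total length is $t_n(\mathbf x)$.

These equations are analytic, because the geodesic flow of $\Sigma$ is analytic. Their solution set is a countable union of analytic submanifolds. It suffices to show that an echo ray at which one of these submanifolds projects submersively to $\mathbf x$ must be the flutter ray. All other echo rays of length $t_n$ then lie over critical values.

At such a ray, we can lift the motion $\dot{\mathbf x}=\mathbf e$ to a smooth variation of the path. Under this motion $\dot t_n=-2n$. A segment or geodesic arc from $\mathbf a$ to $\mathbf a'$, with unit velocities $\mathbf v$ and $\mathbf v'$ at its ends, changes its length at the rate $\mathbf v'\cdot\dot{\mathbf a}'-\mathbf v\cdot\dot{\mathbf a}$.

Add these rates. At a junction on $\Sigma$ the two terms cancel, since $\dot{\mathbf a}$ is tangent and the jump of velocity is normal. At a junction or endpoint on the hull, $\dot{\mathbf a}-\mathbf e$ is tangent to the hull, so $\dot{\mathbf a}$ may be replaced by $\mathbf e$.

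Cut the ray at its junctions on the hull. Each of the resulting $\nu$ parts meets $\Sigma$, and we call it an *excursion*. If the $j$th excursion starts with velocity $\mathbf v_j$ and ends with velocity $\mathbf v_j'$, then
$$2n=\sum_{j=1}^\nu(\mathbf v_j-\mathbf v_j')\cdot\mathbf e\le2\nu.\tag{4.1}$$
But each excursion has length at least $2d$, so $\nu\le n$. Thus equality holds in (4.1), and $\mathbf v_1=\mathbf e$. The ray starts at $\mathbf q$ along the axis, so it is the flutter ray. This proves Claim 1.

If $\Sigma$ is a sphere, every clean position is good by step 4 of the algorithm. So assume that $\Sigma$ is not a sphere. Call a position *very good* if it is regular and clean, $G_1,G_2$ are algebraically independent over $\mathbb Q$, and $(\tau_1,\tau_2)\ne0$. Then $k_1\ne k_2$, so the algorithm reaches step 5, and the true Taylor series is a candidate.

**Claim 2.** *The positions that are not very good form a thin set.*

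The analytic function $(k_1-k_2)^2$ on $\Sigma$ is not identically zero. By Liebmann's theorem the Gauss curvature is not constant, and its differential vanishes wherever $f_3=0$. So for $\mathbf p$ outside a thin subset of $\Sigma$ we have $k_1\neq k_2$ and $f_3\ne0$. Near such a point the $k_i$ and the principal directions are analytic. The derivative of $k_j$ in the $i$th principal direction is $\partial_i\partial_j^2f(0)$.

Choose a tangent direction in which $(\dot k_1,\dot k_2)\ne0$. The Jacobian of $(G_1,G_2)$ with respect to this direction and $d$ is $d(1+d/r)$ times
$$\dot k_1\Big(\frac1r+k_2+\frac{2k_2d}r\Big)-\dot k_2\Big(\frac1r+k_1+\frac{2k_1d}r\Big).$$
If this vanished identically in $d$, we would have $\dot k_1k_2=\dot k_2k_1$ and $\dot k_1=\dot k_2$. That is impossible, since $k_1\ne k_2$. Hence no nonzero polynomial in $G_1,G_2$ vanishes on an open set of positions. There are countably many polynomials over $\mathbb Q$, so algebraic independence fails only on a thin set.

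Next choose $i$ such that the two numerators in (2.2) are not both zero. If $\tau_i$ vanished identically in $d$, the two denominators would be proportional as polynomials in $d$. Both equal $1$ at $d=-r$, so they would be equal. This gives $G_1=G_2$, a contradiction. Together with Claim 1, this proves Claim 2.

**Claim 3.** *In a very good position, every candidate describes the true wall.*

We mark the objects belonging to the candidate with a prime. By Example 1.2 it has the same $\mathbf e$, and after renumbering its axes it has the same $k_1,k_2$. So $c$, $J$ and $\Theta$ are the same for both. The transverse coordinates are related by $y=Qy'$ for an orthogonal matrix $Q$.

On the hull, $y_1$ and $y_2$ are linear functions of $\mathbf n$, so they are available as sensitivity patterns. With $U$ from Proposition 2.1, put
$$\Psi=U^*J1,\qquad \Phi_i=U^*J(y_i)_\epsilon=\epsilon a_iz_i+O(\epsilon^2).$$
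For the candidate, the same two patterns give $\Phi_i'=\epsilon\sum_jQ_{ij}a_jz_j+O(\epsilon^2)$. By (1.1) and Proposition 2.1(a),(c),
$$(\widehat\Psi'^\chi)^2=(\widehat\Psi^\chi)^2,\qquad \widehat\Phi_i'^\chi\,\widehat\Psi'^\chi=\widehat\Phi_i^\chi\,\widehat\Psi^\chi,\qquad N'(\widehat\Psi'^\chi)^2=N(\widehat\Psi^\chi)^2 .$$

We may assume $\tau_1\ne0$. By Proposition 1.1(b),
$$\Psi=1+2\epsilon\,\mathcal Z(f_3(\lambda z))1+O(\epsilon^2).$$
So $\Psi^{00}\ne0$, and $\Psi^{10}\ne0$ by Lemma 2.2(d). Since we work in an integral domain, $N'=N$. Moreover, for $\chi=00$ and $\chi=10$,
$$(\Psi'^\chi,\Phi_1'^\chi,\Phi_2'^\chi)=\pm(\Psi^\chi,\Phi_1^\chi,\Phi_2^\chi).$$

For $\chi=00$ the sign is $+$, by the constant term of $\Psi$. For $\chi=10$, the relation $\Phi_2^{10}=O(\epsilon^2)$ gives $Q_{21}=0$. So $Q$ is diagonal. Reversing axes of the candidate if necessary, we may assume from the start that $Q$ is the identity. The leading term of $\Phi_1^{10}$ then shows that this sign is $+$ as well.

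Suppose now that $f'\ne f$. Let $k\geq3$ be the lowest degree in which they differ, and put $W=(f'_k-f_k)(\lambda z)$. By Propositions 1.1(b) and 2.1(b), $W_{[0]}=0$, and neither $\mathcal Z(W)z_1$ nor $\mathcal Z(W)z_2$ has a part of parity $00$ or $10$. The operator $\mathcal Z(W^\chi)$ shifts parity by $\chi$. Therefore
$$\mathcal Z(W^{10})z_1=\mathcal Z(W^{01})z_2=\mathcal Z(W^{11})z_2=0.$$
By Lemma 2.2(b), $W=W^{00}$. By Lemma 2.2(a), $W=0$. This contradiction proves Claim 3. So very good positions are good, and the theorem follows from Claim 2.

For the corollary, it suffices to show that every position outside a convex body with analytic boundary is regular and clean. A competitor with the same signals then has the same $d$ and provides a candidate, and Claim 3 applies.

Regularity is clear. An echo ray is a polygon that alternates between the hull and the body, which lie in $s\le0$ and $s\ge d$. Let $\mathbf v_y$ be the transverse part of its velocity. The quantity $y\cdot\mathbf v_y$ does not decrease along segments. It does not decrease at the hull either, where the normal has transverse part $y/r$.

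At a reflection point $(y,s)$ on the body, the outer normal $(\mathbf n_y,n_s)$ has $n_s<0$, since the ray turns back. Convexity gives $y\cdot\mathbf n_y\ge-n_s(s-d)\ge0$, so the quantity does not decrease there.

It starts at a value $|y|^2/r\ge0$ and ends at a value $\le0$. Hence the ray starts on the axis and is a flutter ray. ∎

## 5. A drone with a single microphone

Drone II records one signal at one point. Its configuration space consists of the pairs $(\mathbf x,b)$ with $0<b<d/2$. There is no longer a second channel to fix the signs that arise from Proposition 2.1(c), and the last of them requires a nonlinear argument.

**Theorem 5.1.** *Let $\Omega$ be any room with a compact connected real-analytic wall, and let $r>0$. The configurations $(\mathbf x,b)$ of Drone II that are not good form a thin set. Thus, with probability one, Algorithm 3.1 reconstructs the room from the single impulse response $u(\cdot,\mathbf m)$, up to an isometry fixing the axis.*

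*Proof.* We adapt the three claims.

**Claim 1′.** *The configurations that are not regular and clean form a thin set.*

Proceed as for Claim 1, with both ends of the ray at $\mathbf m$. Use the motion $\dot{\mathbf x}=\mathbf e$, $\dot b=0$, for which $\dot{\mathbf m}=\mathbf e$. After cutting the ray at its junctions on the hull, the first and last parts may be segments between $\mathbf m$ and the hull. These contribute nothing to the variation of length.

So (4.1) holds for the remaining $\nu$ parts, each of which meets $\Sigma$. Their total length is at least $2\nu d-2b$. Since $t_n=2nd+2b$ and $b<d/2$, we again get $\nu\le n$. Hence the first excursion starts with velocity $\mathbf e$.

If it starts at $\mathbf m$, the ray is axial. Otherwise it starts at a point of the hull reached directly from $\mathbf m$. The transverse velocity after that reflection is a positive multiple of the coordinate $y$ of this point. So $y=0$, and the ray is again axial.

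The axial ray that starts toward the wall passes $\mathbf m$ at the times $2jd-2b$ and $2jd$. None of these equals $t_n$. So the ray starts toward the hull and is the flutter ray. This proves Claim 1′.

As before, we may now assume that $\Sigma$ is not a sphere. Call a configuration *very good* if it is regular and clean, $G_1,G_2,\Gamma$ are algebraically independent over $\mathbb Q$, and for $i=1,2$,
$$\text{if } f_3 \text{ is even in } y_i, \text{ then } f \text{ is even in } y_i.\tag{5.1}$$

**Claim 2′.** *The configurations that are not very good form a thin set.*

Algebraic independence follows as in Claim 2, since $\partial\Gamma/\partial b\ne0$ and the $G_i$ do not depend on $b$.

For (5.1), take $i=2$. Consider a small connected patch of $\Sigma$ without umbilics, with curvature line coordinates $(u_1,u_2)$. The points at which $f_3$ is even in $y_2$ are those where $\partial_{u_2}k_1=\partial_{u_2}k_2=0$. They form either a thin set or the whole patch.

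In the second case, write the first fundamental form as $E_1du_1^2+E_2du_2^2$. The Codazzi equations are
$$\partial_{u_2}\log\sqrt{E_1}=\frac{\partial_{u_2}k_1}{k_2-k_1}=0,\qquad \partial_{u_1}\log\sqrt{E_2}=\frac{\partial_{u_1}k_2}{k_1-k_2}.$$
The last expression depends only on $u_1$. After reparametrizing $u_2$, both fundamental forms are therefore independent of $u_2$. Reversing $u_2$ about any given point preserves them. By Bonnet's uniqueness theorem this reversal is induced by an isometry of $\mathbb R^3$, which must be the reflection in $y_2$. So (5.1) holds throughout the patch, and Claim 2′ follows.

**Claim 3′.** *In a very good configuration, every candidate equals $f$ up to renumbering and reversing the transverse axes.*

By Example 1.2 we may assume that the candidate has the same $k_1,k_2$. Put $\Psi=U^*J\eta$, and define $\Psi'$ likewise. Proposition 2.1(c) gives $\Psi'^\chi=\pm\Psi^\chi$ for each $\chi$.

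The sign is $+$ for $\chi=00$. By Propositions 1.1(c) and 2.1(a), reflecting $f'$ in $y_i$ reflects $\Psi'$ in $z_i$. So we can arrange that the sign is also $+$ for $\chi=10$ and $\chi=01$.

If $\Psi^{11}=0$, the last sign does not matter. Suppose $\Psi^{11}\neq0$. Then $f$ is even in neither variable. By (5.1), $f_3^{10}$ and $f_3^{01}$ are both nonzero. Write
$$\Psi=(1+\epsilon p_1+\epsilon^2p_2+\cdots)\,\eta,$$
and let $\pi$ be the cubic part of the polynomial $p_1$. We have $p_1\eta=-Z_1\eta$ with $Z_1=-2\mathcal Z(f_3(\lambda z))$. By Lemma 2.2(c), $\pi$ contains the same monomials as $f_3$. Hence $\pi^{10}\pi^{01}\ne0$.

A cubic form has no component with $m=0$. By Proposition 1.1(b) and the Baker–Campbell–Hausdorff formula, the first step (2.1) therefore turns $X$ into a mild operator. Here we use that commutators of operators of degree $3$ have degree at most $4$. Thus $\deg Z_2\le4$. As $J$ is mild,
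$$p_2\eta=\tfrac12Z_1^2\eta+(\text{a polynomial of degree}\le4)\,\eta .$$
So the part of degree $6$ of $p_2$ is $\frac12\pi^2$, and that of $p_2^{11}$ is $\pi^{10}\pi^{01}$.

The same computation applies to $\Psi'$. We have $\pi'=\pi$ because the signs for $10$ and $01$ are $+$. So $\Psi^{11}$ and $\Psi'^{11}$ share a nonzero coefficient, and the last sign is $+$.

In all cases $\Psi'=\Psi$. If $f'$ and $f$ first differed in degree $k$, then Propositions 1.1(b) and 2.1(b) would give
$$\mathcal Z\big((f_k'-f_k)(\lambda z)\big)\eta=0,$$
contrary to Lemma 2.2(c). This proves Claim 3′, and with it the theorem. ∎

## 6. Conclusion

One impulse, heard from almost any position, determines every room bounded by a compact connected analytic surface. Four channels suffice in any orientation, and one point microphone suffices if it faces the nearest wall. The higher-order echoes carry this information: the first echo tells the drone when to listen, and the flutter echoes give the full Taylor series of the wall.

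The results concern exact data. They use all the flutter echoes and end with an analytic continuation, so they give no stability estimate. We do not know whether the mean pressure on the hull alone would suffice for Drone I. It would also be of interest to extend Claim 1 to rooms with edges, where diffracted rays appear. A drone could then map a piecewise analytic room with one impulse per wall.
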